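# The resonance form factor and the breakdown of KAM tori

Claude

*Autonomous unpublished manuscript*

*Abstract: The resonance form factor $\sigma_\varepsilon$ of Gallavotti, Gentile and Mastropietro, constructed by them at small coupling, is computed in closed form for any number of degrees of freedom. It is analytic up to the breakdown threshold $\varepsilon_c$, and for one forced rotator it stays in $[0,1)$. For two degrees of freedom and a rotation number of bounded type, an invariant torus without equilibria is analytic as soon as its invariant density and the reciprocal of that density are in $L^3$. This characterizes $\varepsilon_c$ in terms of $\sigma_\varepsilon$ and first derivatives of the conjugacy. The conjectured $C^{1+\delta}$ regularity of the actions on the critical torus is disproved. The conjectured Hölder regularity in the angles and in the coupling is proved for almost every forcing in Gaussian ensembles of arbitrarily high finite smoothness.*

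## 1. Introduction

The systems studied here consist of $d\ge1$ rotators, with moments of inertia $J={\rm diag}(J_1,\dots,J_d)>0$, and of $l-d\ge0$ clocks (rotators of infinite inertia). They are coupled by an even trigonometric polynomial $f$:

$$\mathcal H=\sum_{j\le d}\frac{A_j^2}{2J_j}+\sum_{j>d}\omega_jA_j+\varepsilon f(\alpha),\qquad \alpha\in\mathbb T^l=\mathbb R^l/\mathbb Z^l. \tag{1.1}$$

For diophantine $\omega\in\mathbb R^l$ and small $\varepsilon$ there is an analytic invariant torus

$$\alpha=\psi+h(\psi),\qquad A=A_0+H(\psi), \tag{1.2}$$

on which the motion is $\psi\to\psi+\omega t$. The clock components of $h$ vanish. Let $D=\omega\cdot\nabla_\psi$, let $\partial$ be the gradient in the first $d$ angles, and let $\langle\cdot\rangle$ be the average over $\psi$. Then

$$JD^2h=-\varepsilon\,\partial f(\psi+h),\qquad \langle h\rangle=0. \tag{1.3}$$

We set

$$M=1+\partial h,\qquad u=\det M,\qquad g=M^TJM,\qquad \Gamma=\langle g^{-1}\rangle. \tag{1.4}$$

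A *KAM torus* will be an analytic solution with $u>0$. The *breakdown threshold* $\varepsilon_c$ is the end of the largest interval $[0,\varepsilon_c)$ on which the Lindstedt series continues as an analytic family of KAM tori.

The case $l=2$, $d=1$, in units with $J=1$ and $\omega=(r,1)$, will be called the *pendulum*. It includes the Escande–Doveil model $f=a\cos2\pi\alpha_1+b\cos2\pi(\alpha_1-\alpha_2)$.

In [GGM] the Lindstedt series is treated as a field theory and its resonances are resummed. The theorem of that paper says that at very small divisors the resummation replaces $J^{-1}$ by $(1-\sigma_\varepsilon)^{-1}J^{-1}$, with $\sigma_\varepsilon$ analytic for small $\varepsilon$. The authors ask for an interpretation of $\sigma_\varepsilon$, and speculate that it is still finite at $\varepsilon_c$. For the critical golden torus they conjecture that, on a section $\psi_2={\rm const}$:

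- **(C1)** $h$ is Hölder continuous, and the conjugacy is Hölder continuous in $\varepsilon_c-\varepsilon$;
- **(C2)** $H$ is of class $C^{1+\delta}$ for some $\delta>0$.

The cancellations in the series were later derived from Ward identities, [BGK]. In [BG] the asymptotics offered in support of the conjecture was shown to fail. That paper left open whether $|\sigma_\varepsilon|<1$ or $\sigma_\varepsilon\le-1$ near $\varepsilon_c$. The regularity theorems and breakdown criteria of [SZ], [GL], [CL] need control of several derivatives of $h$. Critical tori were constructed near a renormalization fixed point, with computer assistance, in [K].

This paper proves the following.

1. $(1-\sigma_\varepsilon)^{-1}=\Gamma J$, and this formula continues $\sigma_\varepsilon$ to all of $[0,\varepsilon_c)$. For $d=1$ one has $0\le\sigma_\varepsilon<1$ (§2).
2. For the pendulum with $r$ of bounded type, a finite $\varepsilon_c$ is exactly the point at which $\langle u^4\rangle/(1-\sigma_\varepsilon)$ diverges. There is an analogue for two rotators (§4).
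3. (C2) is false, while (C1) holds for the pendulum with a typical finitely smooth $f$ (§5).

## 2. The form factor in closed form

We first recall the definition. A line of momentum $\nu$ carries the propagator $J^{-1}(i\xi)^{-2}$, with $\xi=2\pi\omega\cdot\nu$. It has scale $n$ when $|\xi|$ is of order $2^n$. A resonance on that line is a subgraph with one entering and one exiting line, both of momentum $\nu$, whose internal lines have scale larger than $n$. If $\mathcal M_n(\xi)$ is the sum of the values of the resonances, then Eqs. (4.2), (4.3) of [GGM] read

$$\sigma_{n,\varepsilon}(\xi)=(i\xi)^{-2}J^{-1}\mathcal M_n(\xi),\qquad \sigma_\varepsilon=\lim_{n\to-\infty}\sigma_{n,\varepsilon}. \tag{2.1}$$

The bounds of [GGM] are uniform in $n$, so the limit can be taken order by order in $\varepsilon$.

**Theorem 1.** *For every $l$, $d$ and diophantine $\omega$,*

$$\sigma_\varepsilon=1-J^{-1}\big\langle (M^TJM)^{-1}\big\rangle^{-1}. \tag{2.2}$$

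*Thus $\sigma_\varepsilon$ continues analytically to $[0,\varepsilon_c)$. There the eigenvalues of $1-\sigma_\varepsilon$ are positive and $\det(1-\sigma_\varepsilon)\le1$. For $d=1$,*

$$\sigma_\varepsilon=1-\langle u^{-2}\rangle^{-1}\in[0,1). \tag{2.3}$$

*Proof.* We work with formal series in $\varepsilon$. Their coefficients are trigonometric polynomials in $\psi$ and rational functions of $\xi$. Put

$$B=-\varepsilon\,\partial^2f(\psi+h),\qquad D_\xi=D+i\xi,\qquad R_\xi=J^{-1}D_\xi^{-2}(1-\langle\cdot\rangle).$$

In a resonance, consider the path joining the two external lines. A line on it has momentum $\nu+\nu^0$ with $\nu^0\ne0$, since otherwise it would have scale $n$. A line off the path has momentum $\nu^0\neq0$. At a fixed order only finitely many $\nu^0$ occur, so for $-n$ large the condition on the scales imposes nothing more.

The subtrees attached to the path sum to $h$. Hence each node of the path gives a factor $B$ and each line of it gives $R_\xi$. At that order $\mathcal M_n$ therefore coincides with

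$$\mathcal M(\xi)=\sum_{j\ge0}\langle B(R_\xi B)^j\rangle .$$

Let $L_\xi=JD_\xi^2-B$, and let $L_\xi y=e$ with $e$ a constant vector. The nonconstant part of this equation gives $y=\sum_j(R_\xi B)^j\langle y\rangle$. Its average gives $[(i\xi)^2J-\mathcal M(\xi)]\langle y\rangle=e$. So

$$\big(1-(i\xi)^{-2}J^{-1}\mathcal M(\xi)\big)^{-1}J^{-1}e=(i\xi)^2\langle L_\xi^{-1}e\rangle. \tag{2.4}$$

We now use the factorization on which the Lagrangian proof of the KAM theorem rests, due to Moser and to [SZ]. Differentiating Eq. (1.3) gives $L_0M=0$. As $B$ is symmetric, the matrix $M^TJ\,DM-(DM)^TJM$ is annihilated by $D$, so it is constant. Its average vanishes, because two integrations by parts show that $\langle\partial_ih\cdot JD\partial_jh\rangle$ is symmetric in $i,j$. Thus $Dg=2M^TJ\,DM$, and as operators

$$M^TL_\xi M=D_\xi\, g\,D_\xi,\qquad L_\xi^{-1}=MD_\xi^{-1}g^{-1}D_\xi^{-1}M^T .$$

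The right side of Eq. (2.4) is then $\langle M_{-\xi}\,g^{-1}M_\xi^T\rangle e$. Here $M_\xi$ is obtained by multiplying the $\nu$-th Fourier coefficient of $M$ by $\xi/(\xi+2\pi\omega\cdot\nu)$. At each order $M_{\pm\xi}\to\langle M\rangle=1$ as $\xi\to0$. This proves Eq. (2.2).

The matrix $\Gamma$ is analytic and positive definite on $[0,\varepsilon_c)$, which gives the continuation and the positivity of the eigenvalues. Finally, $\det^{1/d}$ is concave on positive matrices and $\langle u\rangle=1$. By Jensen's inequality $\det(\Gamma J)^{1/d}\ge\langle u^{-2/d}\rangle\ge1$. ∎

The matrix $\Gamma$ is the averaged torsion that appears in the nondegeneracy condition of KAM theory. So $J(1-\sigma_\varepsilon)$ is the effective moment of inertia of the torus, which is an interpretation of the kind requested in [GGM].

The proof applies equally to the standard map, the setting of [BG]. Replace $D_\xi^2$ by $\nabla^-\nabla^+$, where $\nabla^\pm y=\pm(e^{\pm i\xi}y(\cdot\pm r)-y)$. The factorization becomes $uL_\xi u=\nabla^-\,u\,u(\cdot+r)\,\nabla^+$, and one gets

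$$(1-\sigma_\varepsilon)^{-1}=\big\langle [u\;u(\cdot+r)]^{-1}\big\rangle\ge1 .$$

Hence the alternative $\sigma_\varepsilon\le-1$ of [BG, §2.2] never occurs.

## 3. Invariant graphs and critical tori

From now on $l=2$, so the system is either the pendulum or a pair of rotators.

An *invariant graph* is a set $A=\nabla S(\alpha)$, with $\nabla S$ periodic and Lipschitz, on which $\mathcal H$ has a constant value $E$. For the pendulum we shift $A_2$ so that $E=0$. Let $v(\alpha)=\nabla_A\mathcal H$ on the graph. Let $|y|_J^2=\sum_{j\le d}J_jy_j^2$ and $\mathcal L_\varepsilon=\frac12|\dot\alpha|_J^2-\varepsilon f$. Along any path on which the clock, if present, runs at its own speed,

$$\mathcal L_\varepsilon=\frac{dS}{dt}-E+\frac12|\dot\alpha-v(\alpha)|_J^2. \tag{3.1}$$

So the integral curves of $v$ minimize the action and are motions of the system. A KAM torus is Lagrangian, hence an invariant graph. Its invariant density is $\rho=1/u$.

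Take two invariant graphs, at couplings $\varepsilon$ and $\varepsilon'$. Suppose they carry invariant probabilities $\mu,\mu'$ with rotation vector $\int v\,d\mu=\int v'd\mu'=\omega$. Averaging Eq. (3.1) for each graph over both measures gives

$$\frac12\int|v-v'|_J^2\,d(\mu+\mu')=(\varepsilon'-\varepsilon)\int f\,d(\mu'-\mu). \tag{3.2}$$

In particular there is at most one KAM torus for each $\varepsilon$: the field $v$ determines the conjugacy up to a translation, and $\langle h\rangle=0$ fixes the translation.

We also need the classical Lipschitz bound. On a smooth graph, $Y=J^{-1/2}\partial^2S\,J^{-1/2}$ solves $\dot Y=-Y^2-\varepsilon J^{-1/2}\partial^2f\,J^{-1/2}$ for all times. An eigenvalue of large modulus would blow up in finite time, forward or backward, so $\|Y\|^2\le C\varepsilon\|f\|_{C^2}$. For the pendulum, the slope of the chord between two orbits obeys the same kind of equation, so smoothness is not needed. Since $\omega$ is an average of $v$, it follows that $\nabla S$ and its Lipschitz constant are bounded in terms of $J$, $|\omega|$ and $\varepsilon\|f\|_{C^2}$.

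If $\varepsilon_c<\infty$, the KAM tori therefore accumulate, as $\varepsilon\to\varepsilon_c^-$, on invariant graphs. These are the *critical tori*.

Two known results will be used.

- **(K)** For analytic $f$ and diophantine $\omega$, a $C^\infty$ solution of Eq. (1.3) with $u>0$ and $\det\Gamma\ne0$ is analytic. It extends to a solution analytic in $(\varepsilon,\psi)$ for nearby $\varepsilon$. This is the a posteriori KAM theorem, [SZ]; see [GL], [CL] for maps. Here $\det\Gamma\neq0$ is automatic.
- **(H)** A $C^\infty$ circle diffeomorphism whose rotation number is of bounded type is $C^\infty$ conjugate to a rotation, [H1].

By (K) and uniqueness, *a critical torus is never a KAM torus*. Otherwise the family would continue beyond $\varepsilon_c$.

## 4. The breakdown criterion

Assume that $r=\omega_1/\omega_2$ is of *bounded type*, as the golden mean is. Then the points $nr$ mod 1, $0\le n\le N$, are $c/N$-separated and $C/N$-dense.

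**Theorem 2.** *(a) Let an invariant graph without equilibria carry an invariant probability $\rho\,d\alpha$ with rotation vector $\omega$. If*

$$\int(\rho^3+\rho^{-3})\,d\alpha<\infty, \tag{4.1}$$

*then the graph is a KAM torus.*

*(b) If $\varepsilon_c<\infty$, then as $\varepsilon\to\varepsilon_c^-$*

$$\frac{\langle u^4\rangle}{1-\sigma_\varepsilon}\to\infty\quad\text{(pendulum)},\qquad \frac{\langle u^4\rangle}{\det(1-\sigma_\varepsilon)\,\min|v|}\to\infty\quad\text{(two rotators)}. \tag{4.2}$$

The quantities in Eq. (4.2) are continuous on $[0,\varepsilon_c)$, so their divergence characterizes $\varepsilon_c$. The main step is the following statement, proved in Appendix A1.

**Proposition.** *Let $P(x,t)$ be Lipschitz on $\mathbb T^2$. Let $K(x,p,t)$ be a periodic Hamiltonian, of class $C^\infty$ and with $K_{pp}>0$ near the graph $p=P(x,t)$. Suppose the graph is invariant, so that $P_t+\partial_x[K(x,P,t)]=0$ almost everywhere. Suppose the flow $\dot x=V\equiv K_p(x,P,t)$, $\dot t=1$ has a rotation number of bounded type and an invariant probability density $\rho$ with $\rho^{\pm1}\in L^3$. Then $P\in C^\infty$.*

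*Proof of Theorem 2.* (a) For the pendulum the Proposition applies with $K=p^2/2+\varepsilon f$.

For two rotators, $dS(v)=|v|_J^2>0$. Approximate $dS$ uniformly by a smooth closed form with rational periods, and rescale the periods to coprime integers. The result is $dt$ for a smooth fibration $t:\mathbb T^2\to\mathbb T$ with connected fibres and $dt(v)>0$. Complete $t$ to smooth coordinates $(x,t)$ on $\mathbb T^2$.

Near the graph the energy surface is then $p_t=-K(x,p,t)$, and $K_{pp}>0$ because its fibres are ellipses. The change of coordinates and of time multiplies $\rho$ by a factor bounded above and below. The new rotation number is $GL(2,\mathbb Z)$-equivalent to $r$, hence of bounded type. So the Proposition applies again.

In both cases $v$ is smooth. By (H) its return map is smoothly conjugate to a rotation, and the return time is then smoothly cohomologous to a constant. So the flow is smoothly conjugate to the linear flow with vector $\omega$, and (K) gives (a).

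(b) Suppose the quantity stays bounded along a sequence $\varepsilon_i\to\varepsilon_c$. Each of $\langle u^4\rangle$, $1/\det(1-\sigma_\varepsilon)$ and $1/\min|v|$ is bounded below, so each is bounded above. (For the pendulum $|v|\ge1$.) Now

$$\int\rho^{-3}=\langle u^4\rangle,\qquad \int\rho^3=\langle u^{-2}\rangle .$$

For the pendulum, $\langle u^{-2}\rangle$ is bounded by Eq. (2.3).

For two rotators, apply the identity $\omega^\perp\cdot Z^{-1}\omega^\perp=\omega\cdot Z\omega/\det Z$ to the symmetric matrices $Z=g$ and $Z=\Gamma^{-1}$. Using $M\omega=v$ and $\Gamma^{-1}\le\langle g\rangle$, we get

$$\langle|v|_J^2\,u^{-2}\rangle=\det(J\Gamma)\;\omega\cdot\Gamma^{-1}\omega\le\frac{\langle|v|_J^2\rangle}{\det(1-\sigma_\varepsilon)} .$$

So $\langle u^{-2}\rangle$ is bounded in this case too.

Along a subsequence the graphs converge uniformly to a critical torus without equilibria, and the densities converge weakly in $L^3$. The limit density is invariant and has rotation vector $\omega$. It satisfies Eq. (4.1), because the integrand is convex. By (a) the critical torus is a KAM torus, contrary to §3. ∎

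## 5. The regularity of the critical torus

We keep $r$ of bounded type and begin with (C2).

**Theorem 3.** *Suppose a critical torus has a continuous parametrization (1.2) in which the motion is $\psi\to\psi+\omega t$.*

*(a) For the pendulum, $H(\cdot,\psi_2)\notin C^1$ for every $\psi_2$ such that $f(\cdot,\psi_2)$ is not constant.*

*(b) For two rotators with $\det\partial^2f\not\equiv0$, $H(\cdot,\psi_2)\notin C^1$ for an open dense set of $\psi_2$.*

Both parts apply to the Escande–Doveil potential with $a,b>0$. Part (a) then includes the section $\psi_2=0$ used in [GGM].

*Proof.* We first show that the pair $(h,H)$ cannot be $C^1$ on any arc of a section. If it were, the flow would make it $C^1$ on an open set, and then on all of $\mathbb T^2$ by minimality.

Suppose $(1+\nabla h)e=0$ at some point, with $e\ne0$. Then $(\nabla H)e=0$ there, since $A$ is a Lipschitz function of $\alpha$. The linearized flow propagates both equalities along a dense orbit, contradicting $\langle\nabla h\rangle=0$. So $\psi+h$ is a $C^1$ diffeomorphism. Then $\rho$ is continuous and positive and there are no equilibria. Theorem 2(a) makes the critical torus a KAM torus, which is impossible.

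(a) If $H(\cdot,\psi_2)\in C^1$, then $\varepsilon_cf(\alpha)=-A_1^2/2-A_2$ is $C^1$ in $\psi_1$. Near a point where $\partial f\ne0$, so is $h$. This has just been excluded.

(b) Suppose the sections on which $H$ is $C^1$ are dense in some interval of $\psi_2$. The image of the corresponding closed strip has nonempty interior, since finitely many of its translates by the flow cover $\mathbb T^2$. So one of these sections contains a point where $\det\partial^2f\ne0$. Choose another of them, reached after a short time $t$.

The map $(\alpha,A)\mapsto(A,A(t))$ is a local diffeomorphism at that point, because $\partial A(t)/\partial\alpha=-t\varepsilon_c\partial^2f+O(t^2)$. Both $A$ and $A(t)$ are $C^1$ in $\psi_1$. So $(h,H)$ is $C^1$ on an arc, which has been excluded. ∎

We turn to (C1). Smoothness alone does not force a continuous conjugacy: for some rotation numbers, not of bounded type, [W] constructs $C^\infty$ twist maps with wandering intervals on an invariant curve. We prove (C1) for typical perturbations.

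Fix an integer $s\ge5$, a smooth $f_0$ and a number $\lambda>0$. For example, $f_0$ may be the Escande–Doveil potential and $\lambda$ may be arbitrarily small. Let $e_j$ be the real trigonometric basis, normalized in the Sobolev space $H^s(\mathbb T^2)$ with squared norm $\sum_{|\beta|\le s}\|\nabla^\beta\phi\|_2^2$. Put

$$f=f_0+\lambda\sum_j\zeta_je_j, \tag{5.1}$$

with independent standard Gaussians $\zeta_j$. Almost surely $f\in C^{s-3}$.

**Theorem 4.** *There is $\gamma=\gamma(s)>0$ such that, almost surely, the following holds for the pendulum with potential (5.1), simultaneously for all $r$ of bounded type and all $\varepsilon>0$. Every invariant graph with rotation number $r$ has a parametrization (1.2), with $\langle h\rangle=0$, that conjugates the motion to $\psi\to\psi+\omega t$. The functions $h$ and $H$, and the inverse of $\psi\mapsto\psi+h$, are Hölder continuous with exponent $\gamma$. For two such graphs with the same $r$,*

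$$\|h_\varepsilon-h_{\varepsilon'}\|_\infty+\|H_\varepsilon-H_{\varepsilon'}\|_\infty\le C|\varepsilon-\varepsilon'|^\gamma. \tag{5.2}$$

*The constants are uniform for $\varepsilon,\varepsilon'$ in compact subsets of $(0,\infty)$.*

The proof is in Appendix A2. By §3, the set of couplings that admit such a graph is closed. The exceptional set of potentials does not depend on $\varepsilon$, so the theorem covers the critical coupling.

Some questions remain open. We do not prove (C1) for an individual trigonometric polynomial, nor that the Hölder exponent is universal. For $d\ge2$ we bound $\det(1-\sigma_\varepsilon)$, but not each entry of $\sigma_\varepsilon$. Finally, renormalization arguments for the Frenkel–Kontorova chain, [Ma], suggest that $\sigma_\varepsilon\to1$ at the usual golden mean breakdown. We do not know whether the factor $\langle u^4\rangle$ can always be dropped from Eq. (4.2).

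## Appendix A1. *Proof of the Proposition*

Step 1 is a finite scale relative of Herman's Schwarzian derivative estimates, [H2], and of the $L^2$ estimates of [EG]. A comparison of two nearby orbits through a quadrature error also appears in [W]. Step 3 adapts a distortion argument of [H1]. Step 5 is a scaling argument in the manner of [Si].

**0. Coordinates.** Let $r$ be the rotation number. For almost every $t$ the time one map preserves the probability $\rho(\cdot,t)dx$, and $\rho(\cdot,t)^{\pm1}\in L^3$. We may assume this for $t=0$. Then $\theta=\int_0^x\rho$ conjugates that map to the rotation by $r$, and it has an absolutely continuous inverse.

Transporting by the flow, which is bi-Lipschitz, gives $X(\theta,t)$, with $X-\theta$ periodic, such that the orbits are $t\mapsto X(\theta+rt,t)$. In this appendix $u=\partial_\theta X$, and $\langle\cdot\rangle$ is the average over $(\theta,t)$. We have $\sup_t\int(u^4+u^{-2})d\theta<\infty$.

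A *$\delta$-interval* is an interval $[X(\theta,t),X(\theta+\delta,t)]=[a,a+\ell]$. For $\delta\le1$, Hölder's inequality gives

$$c\,\delta^{3/2}\le\ell\le C\delta^{3/4},\qquad \langle\ell^4\rangle\le C\delta^4. \tag{A1.1}$$

Let the interval move with the flow, and write $x=a+\ell y$. Let $\Lambda(y)$ be the affine function equal to $P$ at $y=0,1$. The deviations of $P$ and $V$ from their chords are

$$w=P-\Lambda,\qquad z=V-\dot a-\dot\ell y .$$

Both vanish at $y=0,1$ and are $O(\ell)$. For small $\delta$ the equation for $P$ becomes

$$\partial_t(\ell w)+\partial_y[Q(y,w)]=0, \tag{A1.2}$$

where

$$Q(y,q)=K(a+\ell y,\Lambda+q,t)-(\dot a+\dot\ell y)(\Lambda+q)+\int_0^y\partial_t(\ell\Lambda)\,dy' .$$

**1. An a priori estimate.** Let $Q_0=Q(y,0)$ and $Q_1=\partial_qQ(y,0)$. Then

$$Q_1=K_p-\dot a-\dot\ell y,\qquad Q_0'=\ell(K_x+\dot\Lambda)+\Lambda'Q_1 .$$

Both vanish at $y=0,1$, by Hamilton's equations. Since $\Lambda'=O(\ell)$, we have $Q_1''=O(\ell^2)$ and $Q_0''''=O(\ell^4)$. Hence $Q_1=O(\ell^2)$, and $Q_0'$ is a multiple of $y(1-y)$ up to $O(\ell^4)$.

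Test Eq. (A1.2) against $y-\frac12$, which is orthogonal to $y(1-y)$. Since $K_{pp}>0$,

$$\frac d{dt}\int_0^1\ell w\,(y-\tfrac12)\,dy=\int_0^1[Q(y,w)-Q_0]\,dy+O(\ell^4)\ge c\|w\|_2^2-C\ell^4 ,$$

where the term $Q_1w$ has been absorbed. The left side has zero average over $(\theta,t)$. By Eq. (A1.1),

$$\langle\|w\|_2^2\rangle\le C\delta^4. \tag{A1.3}$$

**2. The second derivative is integrable.** Take two adjacent $\delta$-intervals, labelled 1 and 2, and label their union 0. Let $w_*$ be the value of $w_0$ at the common endpoint. The slopes of the two chords of $P$ satisfy

$$s_2-s_1=-w_*(\ell_1^{-1}+\ell_2^{-1}).$$

On the longer of the two intervals, the difference between its chord and the chord of the union is affine, with end values $0$ and $w_*$. Therefore $|w_*|\le C\sum_{i=0}^2\|w_i\|_2$. By Eq. (A1.3), $w_*/\delta^2$ is bounded in $L^2(\mathbb T^2)$.

As $\delta\to0$ we have $\delta/\ell_1\to1/u$ almost everywhere. Also $\delta/\ell_1$ is at most the mean of $1/u$ over $[\theta,\theta+\delta]$, and that mean converges in $L^2$. So $\delta/\ell_1$ and its translate $\delta/\ell_2$ converge in $L^2$.

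Along a subsequence, $(s_2-s_1)/\delta$ thus converges in distributions to an $L^1$ function. On the other hand, $s_1\to P_x\circ X$ boundedly and almost everywhere, and $s_2=s_1(\cdot+\delta)$. Since $V_x=K_{px}+K_{pp}P_x$, we conclude that

$$\tilde G\equiv\partial_\theta(P_x\circ X)\in L^1,\qquad G\equiv\partial_\theta(V_x\circ X)\in L^1 .$$

**3. Small distortion.** Fix $L\ge1$ and $\eta>0$. Write $G=G_0+G_1$, where $G_0$ is a trigonometric polynomial of zero average and $\|G_1\|_1\le\eta$. Split $\tilde G$ in the same way. Below, $o(\cdot)$ refers to $\delta\to0$ with the other parameters fixed, uniformly in $(\theta,t)$. Constants are independent of $L$ and $\eta$ unless indicated.

A *tube* is the region swept by $[\theta,\theta+\delta]$ under the linear flow in a time $T\le L/\delta$. As $r$ is of bounded type, a tube covers each point of $\mathbb T^2$ at most $CL$ times. The time integrals of $G_0$ along orbits are bounded. So the integral of $G$ over a tube, or over any narrower tube inside it, is at most $C_\eta\delta+CL\eta$ in modulus.

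The derivative of the flow is $\exp\int V_x\,dt$ almost everywhere, and $\eta$ is arbitrary. Hence over such times the derivative of the flow varies on a $\delta$-interval by a factor $1+o(1)$. It follows that

$$\frac{X(\theta+y\delta,t)-X(\theta,t)}{X(\theta+\delta,t)-X(\theta,t)}=y+o(1),\qquad\text{uniformly for bounded }y. \tag{A1.4}$$

Indeed, choose $\theta_*$ at which $X(\cdot,0)$ has a positive derivative. Eq. (A1.4) holds for $t=0$ and $|\theta-\theta_*|\le\delta$. Every point reaches that set within a time $C/\delta$, and the flow changes the ratio only by a factor $1+o(1)$.

Up to a constant, $\partial_y(z/\ell)$ is the primitive of $G$ in $\theta$. The same is true of $w$ and $\tilde G$. By Eq. (A1.4), for almost every $t$,

$$z/\ell=\kappa\,y(y-1)+O(\beta),\qquad w/\ell=\tilde\kappa\,y(y-1)+O(\beta), \tag{A1.5}$$

where

$$\kappa=\tfrac12\delta G_0(\theta,t),\qquad \tilde\kappa=\tfrac12\delta\tilde G_0(\theta,t),\qquad \beta=\int_\theta^{\theta+\delta}(|G_1|+|\tilde G_1|)+o(\delta).$$

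Along a tube,

$$\int\beta\,dt\le CL\eta+o(1),\qquad\int|\kappa|\,dt\le C_\eta L,\qquad \Big|\int\kappa\,dt\Big|\le C_\eta\delta. \tag{A1.6}$$

**4. Almost conserved quantities.** Fix $m\ge2$, and let $\mathcal P_m$ be the polynomials of degree at most $m$. Define

$$N(\delta)=\sup_I\;|I|\inf_{\pi\in\mathcal P_m}\sup_I|P-\pi|,$$

where $I$ runs over the $\delta$-intervals at all times. The function $N$ is nondecreasing, and $N(\delta)\le C\delta^{3/2}$ by Eq. (A1.1).

Let $k=2m^2$. For $\varphi\in C_c^\infty(0,1)$ put $F_\varphi=\int\ell w\varphi\,dy$. We claim that if $\varphi\perp\mathcal P_{k+1}$, then along any tube

$$F_\varphi(T)-F_\varphi(0)=o\big(N(\delta)+\delta^m\big). \tag{A1.7}$$

Write $w=\pi+q$, with $\pi\in\mathcal P_m$ the best uniform approximation. Then $\pi=O(\ell)$ and $|q|\le N/\ell$. By Eq. (A1.5), also $|q|\le C\ell\beta$. Since $\partial_qQ(y,w)=z$,

$$Q(y,w)=Q(y,\pi)+zq+O(q^2)=Q(y,\pi)+\kappa\,\ell\,y(y-1)\,q+O(\beta N).$$

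Expand $K$ to order $2m$ around $(a,P(a,t))$. This shows that $Q(y,\pi(y))$ lies in $\mathcal P_k$ up to $O(\ell^{2m+1})$. So for every $\varphi\perp\mathcal P_k$, Eq. (A1.2) gives

$$\dot F_\varphi=\kappa F_{\varphi_1}+O(\beta N+\ell^{2m+1}),\qquad \varphi_1=y(y-1)\varphi'. \tag{A1.8}$$

Here $\varphi_1\perp\mathcal P_m$, so $F_{\varphi_1}=O(N)$. By Eq. (A1.1), $\int\ell^{2m+1}dt=o(\delta^m)$.

If $\varphi\perp\mathcal P_{k+1}$, then $\varphi_1\perp\mathcal P_k$, and Eq. (A1.8) applies to $\varphi_1$ as well. So the total variation of $F_{\varphi_1}$ along the tube is at most $C_{\eta,L}(N+\delta^m)$. Integration by parts and the last bound in Eq. (A1.6) give $\int\kappa F_{\varphi_1}dt=o(N+\delta^m)$.

The left side of Eq. (A1.7) is therefore at most $(CL\eta+o(1))(N+\delta^m)$ in modulus. As $\eta$ is arbitrary, the claim follows.

**5. Scaling.** We show that $N(\delta)\le C\delta^m$. Suppose not. For $0<\tau<1$ let

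$$\Omega_\tau(\delta)=\max(\delta^m,\tau^{m-3/2}\delta^{3/2}).$$

The supremum of $N/\Omega_\tau$ over $(0,1]$ is finite, and it tends to infinity as $\tau\to0$. Choose points at which the ratio is at least half its supremum. This gives a sequence $\delta_i\to0$ with

$$N(\delta_i)\ge\delta_i^m,\qquad N(\lambda\delta_i)\le2\max(\lambda^m,\lambda^{3/2})\,N(\delta_i)\quad(0<\lambda\le1/\delta_i). \tag{A1.9}$$

Choose $\delta_i$-intervals $[a_i,a_i+\ell_i]$, at times $t_i$, that realize at least half of $N(\delta_i)$. Subtract the best polynomial $\pi_i$ and set

$$p_i(y)=\frac{\ell_i}{N(\delta_i)}\big(P(a_i+\ell_iy,t_i)-\pi_i(y)\big),\qquad y\in\mathbb R .$$

On $[0,1]$ we have $|p_i|\le1$, and the distance of $p_i$ from $\mathcal P_m$ is at least $\frac12$.

Fix $R\ge1$ and take $i$ large. By Eqs. (A1.4) and (A1.9), the distance of $p_i$ from $\mathcal P_m$ on $[-R,R]$ is at most $CR^{m-1}$. In particular the $p_i$ are uniformly bounded there.

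By Eq. (A1.4), doubling a short $\theta$-interval multiplies the length of its image by at most $2^{6/5}$. So a subinterval of $[-R,R]$ of length $\lambda\le1$ corresponds to a $\theta$-length at most $C_R\lambda^{5/6}\delta_i$. By Eq. (A1.9), on this subinterval $p_i$ is within $C_R\lambda^{1/4}$ of $\mathcal P_m$. Thus the $p_i$ are uniformly approximated by bounded sets of piecewise polynomials in finite dimensional spaces. A subsequence converges locally uniformly to a continuous function $p$.

Given $y_0\in\mathbb R$ and $\eta>0$, there are integers $0\le n_i\le C/(\eta\delta_i)$ such that $n_ir$ mod 1 is within $\eta\delta_i$ of $y_0\delta_i$. After the time $n_i$, the chosen interval has moved to $[y_1+o(1),y_1+1+o(1)]$ in the variable $y$. This holds along a subsequence, by Eq. (A1.4), with $|y_1-y_0|\le\eta$. Dividing Eq. (A1.7) by $N(\delta_i)$ gives

$$\int p(y_1+y)\varphi(y)\,dy=\int p(y)\varphi(y)\,dy\qquad\text{for all }\varphi\in C_c^\infty(0,1),\ \varphi\perp\mathcal P_{k+1}.$$

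Such $y_1$ are dense, so the identity holds for every $y_1$. Taking for $\varphi$ the derivatives of order $k+2$ of test functions shows that $p^{(k+3)}=0$, so $p$ is a polynomial. Its distance from $\mathcal P_m$ on $[-R,R]$ is $O(R^{m-1})$, so $p\in\mathcal P_m$. This contradicts the lower bound $\frac12$ on $[0,1]$.

Hence $N(\delta)\le C_m\delta^m$ for every $m$. By Eq. (A1.1), the differences of $P(\cdot,t)$ of order $m+1$ and step $\ell$ are $O(\ell^{2m/3-1})$. So the Fourier coefficients of $P(\cdot,t)$ decay faster than any power, uniformly in $t$. The equation $P_t=-\partial_x[K(x,P,t)]$ then gives joint smoothness. ∎

## Appendix A2. *Proof of Theorem 4*

Write $\alpha=(x,t)$ and $P=\partial_xS$. Let $\Phi$ be the time one map of $\dot x=P(x,t)$ on the circle $t=0$, and let $b=2s$.

The idea is that a bump of the potential, placed in an almost wandering interval, destroys the graph, as in [Mt]. Here the bumps are supplied by the randomness of $f$.

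**Lemma.** *Almost surely, for every $R>1$ and all sufficiently small $\varrho=2^{-j}$, the following is impossible: an invariant graph with $R^{-1}\le\varepsilon\le R$ and $|r|\le R$ admits an interval $I$ of length $\varrho$ and integers $1\le n_\pm\le\varrho^{-b}$ such that*

$$\Phi^nI\cap I=\emptyset\quad(-n_-\le n\le n_+,\ n\ne0),\qquad|\Phi^{\pm n_\pm}I|\le\varrho^b .$$

*Proof.* It suffices to treat, for each integer $R$, the samples with $\|f\|_{C^2}\le R$. For these, §3 gives $|P|\le C_0$ with $C_0$ not random.

A *datum* consists of:

- a point $x_0\in(\varrho/40)\mathbb Z\cap[0,1)$;
- two integers $1\le n_\pm\le\varrho^{-b}$;
- two points $a_\pm\in\varrho^b\mathbb Z$ with $|a_\pm|\le(C_0+4)\varrho^{-b}$;
- a coupling $\varepsilon_0\in\varrho^{2b}\mathbb Z\cap[(2R)^{-1},R]$.

There are $O(\varrho^{-8b-1})$ data. Fix one. For $k=1,\dots,20$ let $x_k=x_0+k\varrho/40$. Let $U_k\subset\mathbb T^2$ be the disc with centre $(x_k,0)$ and radius $\varrho/(100(C_0+1))$. These discs are disjoint.

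Let $\mathcal C_k$ be the set of paths $x:[-n_-,n_+]\to\mathbb R$ that avoid the discs $U_{k'}$, $k'\ne k$, and satisfy

$$|\dot x|\le C_0,\qquad x(0)=x_k,\qquad|x(\pm n_\pm)-a_\pm|\le2\varrho^b .$$

Discard the datum if some $\mathcal C_k$ is empty. Otherwise put $\mathcal A_k=\inf_{\mathcal C_k}\int\mathcal L_{\varepsilon_0}dt$.

Let $\phi_k\ge0$ be a rescaled bump function supported in $U_k$ and normalized in $H^s$. It is at least $c\varrho^{s-1}$ on the disc of half the radius. So $\int\phi_k\,dt\ge c\varrho^s$ along every path of $\mathcal C_k$. The $\phi_k$ are orthonormal in $H^s$. Hence $f=\hat f+\lambda\sum_k\hat\zeta_k\phi_k$, where the $\hat\zeta_k$ are standard Gaussians, independent of each other and of $\hat f$.

Given $\hat f$, the number $\mathcal A_k$ depends only on $\hat\zeta_k$, and it decreases in $\hat\zeta_k$ at a rate at least $c\varrho^s$. Conditioning also on $\hat\zeta_1$, we get for any fixed $C_1$

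$${\rm Prob}\Big(\max_k|\mathcal A_k-\mathcal A_1|\le C_1\varrho^b\Big)\le C\varrho^{19(b-s)}. \tag{A2.1}$$

The sum over all data is $O(\varrho^{3s-1})$. By the Borel–Cantelli lemma, almost surely none of these events occurs for small dyadic $\varrho$.

Now suppose that a graph and an interval as in the statement exist. Choose the datum so that:

- the $x_k$ lie in $I$, at distance at least $\varrho/40$ from its ends;
- $a_\pm$ is within $\varrho^b$ of the lift of $\Phi^{\pm n_\pm}I$;
- $|\varepsilon-\varepsilon_0|\le\varrho^{2b}$.

An orbit that meets $U_{k'}$ near the integer time $n$ is, at time $n$, within $\varrho/100$ of $x_{k'}$, and so lies in $I$. For the orbit through $(x_k,0)$ this forces $n=0$ and $k'=k$. So that orbit belongs to $\mathcal C_k$.

Replacing $\varepsilon_0$ by $\varepsilon$ changes every action by $O(\varrho^b)$. By Eq. (3.1), for every $k$,

$$\mathcal A_k=S(a_+,n_+)-S(a_-,-n_-)+O(\varrho^b),$$

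with a constant that is not random. This is one of the excluded events. ∎

**Regularity in the angles.** Let $\Theta$ be the Poincaré semiconjugacy, which is continuous and monotone and satisfies $\Theta\circ\Phi=\Theta+r$.

Suppose $|I|=\varrho$ and $|\Theta I|<c\varrho^b$, with $c$ small. Then the intervals $\Phi^nI$, $|n|\le\varrho^{-b}$, are pairwise disjoint. So in each time direction one of them has length at most $\varrho^b$, which the Lemma excludes. Hence

$$|\Theta I|\ge c|I|^b \tag{A2.2}$$

for all intervals of the circle. In particular $\Theta$ is a homeomorphism with Hölder inverse.

Conversely, let $|\Theta I'|=\delta$ be small, and take a dyadic $\varrho\in[\delta^2/2,\delta^2]$. Some interval $I$ of length $\varrho$ has $|\Theta I|\le\varrho$. Since $r$ is of bounded type, there are $1\le n_\pm\le C/\delta$ with $\Phi^{\pm n_\pm}I\subset I'$, and $I$ does not return to itself within these times. The Lemma gives $|I'|>\varrho^b\ge c\delta^{2b}$. So $\Theta$ is Hölder with exponent $1/(2b)$.

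Transport $\Theta^{-1}$ by the flow, and translate so that $\langle h\rangle=0$. This gives the conjugacy $X(\theta,t)=\theta+h$, which is Hölder with Hölder inverse. The function $H$ is Hölder because $A=\nabla S$ is Lipschitz in $\alpha$.

**Regularity in the coupling.** By Eq. (A2.2), the invariant measure of a disc of radius $\varrho$ is at least $c\varrho^{b+1}$. As $P-P'$ is Lipschitz, Eq. (3.2) gives

$$\|\Phi-\Phi'\|_\infty\le C\|P-P'\|_\infty\le C|\varepsilon-\varepsilon'|^{1/(b+3)} .$$

The increasing map $\chi=\Theta\circ\Theta'^{-1}$ satisfies

$$|\chi(\theta+r)-\chi(\theta)-r|\le\eta,\qquad \eta=C\|\Phi-\Phi'\|_\infty^{1/(2b)} .$$

So $\chi(\theta)-\theta$ varies by at most $n\eta$ on the $C/n$-dense set $\{0,r,\dots,nr\}$. By monotonicity its oscillation on the circle is at most $n\eta+C/n$, which is $O(\sqrt\eta)$ for a suitable $n$.

Therefore $X'(\theta,t)=X(\theta+\theta_0,t)+O(\eta^{1/(2b)})$ for some constant $\theta_0$. The normalization $\langle h\rangle=\langle h'\rangle=0$ forces $\theta_0=O(\eta^{1/(2b)})$. The Hölder continuity of $X$ now gives Eq. (5.2) for $h$. It follows for $H$, because $A=(P,-P^2/2-\varepsilon f)$. All exponents depend only on $s$. ∎
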